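# Non-Cayley 2-arc-transitive covers of $K_{2^n,2^n}$: the valencies, infinite families and the smallest order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawtin, Praeger and Zhou found, with computer assistance, one 2-arc-transitive normal cover of $K_{16,16}$, of order $2^{53}$, that is not a Cayley graph. They asked whether there are infinitely many non-Cayley locally primitive normal covers of graphs $K_{2^n,2^n}$, and what the smallest one is. We prove that $K_{2^n,2^n}$ has a non-Cayley 2-arc-transitive normal cover if and only if $4\mid n$. For each such $n$ we construct infinitely many, of 2-power order and unbounded girth. We also prove that the least order of a non-Cayley locally primitive normal cover is $2^{13}$, attained by the Wenger graph $W_2(16)$.

## 1. Introduction

Graphs are finite, simple and connected. Throughout, $q=2^n$ with $n\ge2$.

A graph $\Gamma$ of valency $q$ is a *normal cover* of $K_{q,q}$ if there are groups $N\trianglelefteq G\le\operatorname{Aut}\Gamma$ such that $G$ is vertex-transitive and the quotient graph $\Gamma_N$ is $K_{q,q}$. The cover is *locally primitive* if a vertex stabiliser $G_v$ is primitive on the neighbours of $v$. It is *2-arc-transitive* if $G_v$ is 2-transitive on them.

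### Previous results

Li, Ma and Pan [6] studied locally primitive graphs of prime-power order and asked whether every locally primitive normal cover of $K_{q,q}$ is a Cayley graph. Hawtin, Praeger and Zhou showed that a 2-arc-transitive counterexample must have $n\ge4$ [3, Theorem 1.4]. They then found one with $n=4$ and $2^{53}$ vertices [4, Theorem 1.3], and asked [4, Question 2]:

> Are there infinitely many vertex-transitive, locally primitive normal covers of some complete bipartite graph $K_{2^n,2^n}$ which are not Cayley graphs? What is the smallest such graph?

Conder and Potočnik [1] have since shown that non-basic 2-arc-transitive graphs of prime-power order are plentiful in every valency. To my knowledge, however, the graph in [4] has remained the only known non-Cayley example of 2-power order.

### New results

We answer both questions. Section 4 defines explicit 2-arc-transitive normal covers $\Sigma_{n,c}$ of $K_{q,q}$, for $c\ge2$. The graph $\Sigma_{n,c}$ has order
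$$2^{(2c-1)n+1-\lfloor c/(2n)\rfloor}$$
and girth greater than $c$.

**Theorem A.**

1. If $4\nmid n$, every 2-arc-transitive normal cover of $K_{2^n,2^n}$ is a Cayley graph.
2. If $4\mid n$, none of the graphs $\Sigma_{n,c}$, $c\ge2$, is a Cayley graph.

**Theorem B.** Every locally primitive normal cover of a graph $K_{2^n,2^n}$ with fewer than $2^{13}$ vertices is a Cayley graph. The bound is sharp, since $\Sigma_{4,2}$ has $2^{13}$ vertices.

Neither Theorem A(1) nor Theorem B assumes that the order is a power of 2.

The graph $\Sigma_{n,2}$ is the Wenger graph $W_2(q)$, the biaffine part of the symplectic generalised quadrangle. It was shown to be vertex-transitive by Lazebnik and Viglione, and its automorphism group is known; see [5, §4.4.2]. Theorem A shows that $W_2(2^n)$ is a Cayley graph exactly when $4\nmid n$.

The proofs use the results quoted in Section 2 and no further computation.

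## 2. Preliminaries

In a normal cover, $N$ is semiregular and is the kernel of $G$ on $\Gamma_N$. The preimage of a vertex-regular subgroup of $G/N$ is therefore regular on $\Gamma$, and makes $\Gamma$ a Cayley graph.

We use the framework of [3, 4]. A finite group $H=\langle X,Y\rangle$ is *mixed dihedral* if $X\cong Y\cong C_2^n$ and $V:=H/H'=X\oplus Y$. The graph $\Sigma(H)$ has vertices $hX,hY$ and edges $\{hX,hY\}$, for $h\in H$.

Let $K$ be the group of automorphisms of $H$ that preserve $X\cup Y$. It acts faithfully on $V$, as a subgroup of $\mathrm{GL}_n(2)\wr C_2$. Let $K^+$ be the stabiliser of $X$, and call the elements of $K\setminus K^+$ *swaps*. The group $H\rtimes K$ acts on $\Sigma(H)$. The quotient graph by $H'$ is $K_{q,q}$, with vertex set $V/X\sqcup V/Y$, and $V\rtimes K$ acts on it affinely.

A cover is *edge-affine* if $G/N$ has a normal subgroup $C_2^{2n}$ that preserves both sides and is regular on edges. The preimage $H$ of this subgroup is regular on the edges of $\Gamma$ and is generated by the stabilisers $X,Y$ of two adjacent vertices. Hence $H$ is mixed dihedral, $H'=N$, $\Gamma\cong\Sigma(H)$ and $G\le H\rtimes K$. In particular, swaps exist. If the cover is locally primitive, then $K^+$ is irreducible on $X$ and on $Y$. If it is 2-arc-transitive, then $K^+$ is transitive on the nonzero vectors of each.

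We quote five results.

**(F1)** [3, Theorem 1.4] A 2-arc-transitive normal cover of $K_{q,q}$ that is not a Cayley graph is edge-affine.

**(F2)** [4, Theorem 1.1 and Lemma 2.4] Let $H$ be a mixed dihedral 2-group. Suppose that $K$ is transitive on $(X\cup Y)\setminus\{1\}$, contains a nonidentity element fixing $X$ pointwise, and does not contain $\mathrm{GL}(X)\times\mathrm{GL}(Y)$. Then $\operatorname{Aut}\Sigma(H)=H\rtimes K$.

**(F3)** (Hering; see [7, Appendix 1].) Let $4\nmid n$, and let $L\le\mathrm{GL}_n(2)$ be transitive on nonzero vectors. Then either $L\le\Gamma\mathrm L_1(q)$, or $L\le\Gamma\mathrm L_d(2^f)$ with $n=df$ and $L$ has a quasisimple normal subgroup $\mathrm{SL}_d(2^f)$, $\mathrm{Sp}_d(2^f)$ with $d\ge6$, or $G_2(2^f)'$ with $d=6$.

**(F4)** (The O'Nan–Scott theorem and [2].) A primitive group of degree $2^n$ has a unique minimal normal subgroup. It is either regular and elementary abelian, or $T^\ell$ in product action. In the second case $n=k\ell$ with $k\ge3$, and $T$ is $A_{2^k}$ or $\mathrm{PSL}_2(2^k-1)$ in its natural 2-transitive action. All subgroups of index $2^k$ in $T$ are conjugate.

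**(F5)** (The lists of affine primitive groups; see [8].) The proper irreducible subgroups of $\mathrm{GL}_3(2)$ are $7$ and $7{:}3$. Those of $\mathrm{GL}_5(2)$ are $31$ and $31{:}5$. An irreducible subgroup of $\mathrm{GL}_4(2)$ of order prime to $5$ has a normal subgroup $C_3^2$ and lies in $\Gamma\mathrm L_1(4)\wr C_2$.

We write $J_i$ for a unipotent Jordan block of size $i$, and $\gamma_i$ for the terms of the lower central series of $H$.

**Lemma 1.** Suppose that $K$ contains a swap $r$ such that either $r^2=1$, or $r^4=1$ and $4\nmid n$. Then $\Sigma(H)$ is a Cayley graph.

*Proof.* We find a vertex-regular subgroup of $V\rtimes\langle r\rangle$. If $r^2=1$, take $C_V(r)\times\langle r\rangle$.

Otherwise $t=r^2$ is an involution on $X$. Split off a Jordan block, writing $X=\langle x_1,x_2\rangle\oplus X_1$ with $x_2=(1+t)x_1$. As $4\nmid n$, either $X_1$ has an even number of blocks $J_2$, or it has a block $J_1$. Now $J_4^2$ is similar to $J_2\oplus J_2$, and $J_3^2$ is similar to $J_2\oplus J_1$. So on the hyperplane $X_0=\langle x_2\rangle\oplus X_1$ the map $t$ has a square root $\phi$ fixing $x_2$.

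The subspace $W=\{\phi x+rx:x\in X_0\}$ is $r$-invariant. Let $g$ be the map $v\mapsto rv+x_1$. Then $g^4$ is translation by $x_2+rx_2\in W$, so $W\langle g\rangle$ has order $2q$. It is transitive, because $g^2$ interchanges the two $W$-orbits on $V/X$ and $g$ interchanges the sides. ∎

## 3. Proof of Theorem A(1)

Let $4\nmid n$. By (F1) we may assume that the graph is $\Sigma(H)$ and that the group $L$ induced by $K^+$ on $X$ is transitive on nonzero vectors. By Lemma 1 it suffices to find a swap of order dividing 4. Start with a swap $r$ of 2-power order.

If $L\le\Gamma\mathrm L_1(q)$, then $4\nmid|L|$, and so $r^4=1$.

Otherwise let $S$ be the quasisimple group in (F3), and put $\bar S=S/Z(S)$. Since $4\nmid f$, these groups have the following standard properties.

- The centraliser of $S$ in $\mathrm{GL}_n(2)$ consists of $\mathbb F_{2^f}$-scalars, so it has odd order.
- A Sylow 2-subgroup of $N_{\mathrm{GL}_n(2)}(S)/S$ is trivial or is generated by the image of an involution. This involution is a field automorphism or lies in $G_2(2)\setminus G_2(2)'$.
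- A Sylow 2-subgroup of $\operatorname{Out}\bar S$ is the image of an elementary abelian subgroup of $\operatorname{Aut}\bar S$. This subgroup is generated by the involution just mentioned, if present, and the inverse-transpose map when $S=\mathrm{SL}_d(2^f)$ with $d\geq3$.

The kernel $K_1$ of $K^+$ on $Y$ embeds as a normal subgroup of $L$. So it either contains $S$ or centralises $S$.

Suppose that $S\le K_1$. For $s\in S$, the element $(sr)^2$ acts on $X$ as $sr^2$. By the second property we can choose $s$ so that this has order at most 2 on $X$. Then $(sr)^4=1$.

Suppose that $K_1$ centralises $S$. Let $O$ be the largest normal subgroup of odd order in $K^+$. By the first property, $K^+/O\cong L/C_L(S)$ is almost simple with socle $\bar S$. By the third, some element of the coset $\bar Sr$ in $K/O$ induces an automorphism of order at most 2 on $\bar S$. Its square lies in $K^+/O$ and centralises $\bar S$, so is trivial. As $|O|$ is odd, this element lifts to a swap of order 2. ∎

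## 4. The graphs $\Sigma_{n,c}$

Index rows and columns of matrices by $\mathbb Z/2n\mathbb Z$. Let $D$ be the ring of diagonal matrices $a=(a_j)$ over $\mathbb F_q$ with $a_{j+2}=a_j^2$. Identify $D$ with $\mathbb F_q\times\mathbb F_q$ by $a\mapsto(a_0,a_1)$.

Let $\sigma$ be the shift $(\sigma a)_j=a_{j+1}$, and let $\Pi$ be the permutation matrix with $\Pi a\Pi^{-1}=\sigma a$. Writing $\operatorname{Tr}$ for the field trace to $\mathbb F_2$, we have
$$\sigma(x,y)=(y,x^2),\qquad \operatorname{tr}(x,y)=\operatorname{Tr}x+\operatorname{Tr}y .$$

Work over $\mathbb F_q[\epsilon]/(\epsilon^{c+1})$ and put $s=\epsilon\Pi$, so that $sa=\sigma(a)s$. Define
$$H=H_{n,c}=\{\,h=1+a^{(1)}s+\dots+a^{(c)}s^c:\ a^{(i)}\in D,\ \det h=1\,\},$$
$$X=\{1+(x,0)s:x\in\mathbb F_q\},\qquad Y=\{1+(0,y)s:y\in\mathbb F_q\}.$$
Then $H$ is a 2-group, and $X,Y$ are elementary abelian subgroups of order $q$.

The construction is modelled on the pro-2 Iwahori subgroup of $\mathrm{SL}_2$ over a local division algebra. The use of a swap whose square is the Frobenius map comes from the example in [4].

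Put $D_k=D$ if $2n\nmid k$, and $D_k=\{a\in D:\operatorname{tr}a=0\}$ if $2n\mid k$.

**Lemma 2.** We have $H=\langle X,Y\rangle$, and $\gamma_k$ consists of the elements of $H$ congruent to $1$ modulo $s^k$. For $k\le c$, the coefficient of $s^k$ identifies $\gamma_k/\gamma_{k+1}$ with $D_k$.

*Proof.* We have $\det(1+as^k+\cdots)\equiv1+\epsilon^k\operatorname{tr}(a\Pi^k)\pmod{\epsilon^{k+1}}$. So leading coefficients in degree $k$ lie in $D_k$.

The commutator of $1+as+\cdots$ and $1+bs^k+\cdots$ is $1+\{a,b\}_k\,s^{k+1}+\cdots$, where
$$\{a,b\}_k=a\,\sigma(b)+b\,\sigma^k(a).\tag{1}$$
The group $\langle X,Y\rangle$ realises every coefficient in degree 1. By induction it therefore suffices to show that $\{D,D_k\}_k$ spans $D_{k+1}$.

We may extend scalars to $\mathbb F_q$. Then $D$ becomes the full diagonal algebra, with standard idempotents $\delta_j$, and $\sigma\delta_j=\delta_{j-1}$. Reading $k$ modulo $2n$:

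- if $k\not\equiv0,-1$, then $\{\delta_{j-1},\delta_j\}_k=\delta_{j-1}$;
- if $k\equiv-1$, then $\{\delta_{j-1},\delta_j\}_k=\delta_{j-1}+\delta_j$;
- if $k\equiv0$, then $\{\delta_{j-1},\delta_j+\delta_{j+1}\}_k=\delta_{j-1}$.

In each case these elements span the required space. ∎

So $H$ is mixed dihedral, with $V=D$ and $|H|=2^{2nc-\lfloor c/(2n)\rfloor}$. Put $\Sigma_{n,c}=\Sigma(H)$. Its order is $2|H|/q$, as stated in the introduction.

A cycle of length $j$ in $\Sigma_{n,c}$ gives a product equal to 1 of $j$ nonidentity elements taken alternately from $X$ and $Y$. For $j\le c$, such a product has nonzero $s^j$-coefficient. Hence the girth exceeds $c$.

By (1), the commutator map $X\times Y\to\gamma_2/\gamma_3$ is
$$[x,y]=(xy,\ x^2y).\tag{2}$$
For $c=2$, the vertices $zxY$ and $z'yX$, with $z,z'\in H'$, are adjacent exactly when $z+z'=(xy,x^2y)$. Thus $\Sigma_{n,2}$ is the Wenger graph $W_2(q)$.

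Conjugation by $\Pi$ is a swap, acting on $V$ as $\sigma$. Conjugation by a unit $(\alpha,\beta)$ of $D$ acts on $V$ as multiplication by $(\alpha/\beta,\beta/\alpha^2)$, and every unit of $D$ has this form. So $K$ contains $D^\times\rtimes\langle\sigma\rangle$, and $\Sigma_{n,c}$ is a 2-arc-transitive normal cover of $K_{q,q}$.

**Lemma 3.** For $n\ge3$ we have $K=D^\times\rtimes\langle\sigma\rangle\cong C_{q-1}^2\rtimes C_{2n}$ and $\operatorname{Aut}\Sigma_{n,c}=H\rtimes K$.

*Proof.* By (2), each $k\in K^+$ preserves the space of bilinear forms $\operatorname{Tr}((\alpha x+\beta x^2)y)$. Such a form is nondegenerate if and only if exactly one of $\alpha,\beta$ is nonzero. So $k$ permutes the two subspaces $\alpha=0$ and $\beta=0$.

Either subspace determines the $\mathbb F_q$-scalars on $X$: they are the linear maps $\phi$ such that $B(\phi x,y)$ lies in the subspace whenever $B(x,y)$ does. The same holds for $Y$. Hence $k$ is semilinear on $X$ and on $Y$.

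Modulo $D^\times\langle\sigma^2\rangle$ we may assume that $k$ is $(x,y)\mapsto(x,y^{2^j})$. The form $\operatorname{Tr}(x^{2^i}y)$ belongs to our space exactly when $i\in\{0,1\}$ modulo $n$. So $\{0,1\}\subseteq\mathbb Z/n\mathbb Z$ is invariant under translation by $j$, which forces $j=0$. The last assertion follows from (F2). ∎

## 5. Proof of Theorem A(2)

Write $n=em$, where $m$ is odd and $e\ge4$ is a power of 2. Put
$$H=H_{n,c},\qquad N=H',\qquad r=\sigma^m,\qquad t=r^2,\qquad u=1+r\in\operatorname{End}V .$$
By Lemma 3, $P=H\rtimes\langle r\rangle$ is a Sylow 2-subgroup of $\operatorname{Aut}\Sigma_{n,c}$.

The map $t$ raises both coordinates to the power $2^m$. By the normal basis theorem, $X$ and $Y$ are free $\mathbb F_2\langle t\rangle$-modules of rank $m$. So $V=X\oplus rX$ is free of rank $m$ over $\Lambda=\mathbb F_2\langle r\rangle=\mathbb F_2[u]/(u^{2e})$.

**Lemma 4.** Let $\bar T\le V\rtimes\langle r\rangle$ be vertex-transitive on $K_{q,q}$, and put $W=\bar T\cap V$. Then $W$ is a $\Lambda$-submodule with $\dim W\ge n-2$, and $\bar T=W\langle g\rangle$ for some $g:v\mapsto rv+h$.

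If moreover $\dim W\le n$, then $e=4$ and $\dim W\ge n-1$, and $W$ contains a free $\Lambda$-submodule $E$ of rank $(m-1)/2$ such that
$$E\cap X=0,\qquad u^2W\not\subseteq E+X,\qquad u^7h\notin E+X.\tag{3}$$

*Proof.* An element that interchanges the sides maps to a generator of $\langle r\rangle$. So $g$ exists, and $W$ is $r$-invariant.

The map $g^2:v\mapsto tv+uh$ acts as a single cycle on $M=V/(W+X)$. Hence $uh$ generates $M$ as an $\mathbb F_2\langle t\rangle$-module. An affine map of $\mathbb F_2^d$ of 2-power order is a unipotent element of $\mathrm{GL}_{d+1}(2)$, so has order at most $2^{d-1}$ if $d\ge3$. Thus $\dim M\le2$, and $\dim W\ge n-2$.

Now let $\dim W\le n$. By Smith normal form there is a $\Lambda$-basis $v_1,\dots,v_m$ of $V$ with $W=\bigoplus\Lambda u^{k_i}v_i$ and $0\le k_i\le2e$. Put $d_j=\#\{i:k_i<j\}$. This sequence is nondecreasing, and the image of $W$ in $V/u^jV$ has dimension $d_1+\dots+d_j$.

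For $j\le e$ the space $V/(X+u^{2j}V)$ has dimension $jm$. Since $M$ is cyclic and $\dim M\le2$, we obtain
$$d_1+d_2\ge m-1,\qquad d_1+\dots+d_6\ge3m-2 .$$
If $d_2\ge(m+1)/2$, then $\dim W\ge m-1+(e-1)(m+1)>n$. Hence $d_1=d_2=(m-1)/2$. The second inequality forces $d_6\ge(m+1)/2$, so
$$\dim W\ge3m-2+(e-3)(m+1)=n+e-5 .$$
Therefore $e=4$ and $\dim W\ge n-1$.

Put $E=\bigoplus_{k_i=0}\Lambda v_i$. Since $d_1=d_2$, we have $W\subseteq E+u^2V$. So the image of $E$ in $V/(X+u^2V)$ has dimension at least $m-1$, which is the rank of $E$ over $\mathbb F_2\langle t\rangle$. Hence $E$ maps isomorphically onto a direct summand of $V/X$. It follows that $E\cap X=0$ and that $\Omega=V/(E+X)$ is free of rank one over $\mathbb F_2\langle t\rangle$.

As $W\subseteq E+u^2V$, the module $M$ is a nonzero quotient of $\Omega$. So $uh$ generates $\Omega$, and $u^7h=(1+t)^3uh$ is nonzero in $\Omega$. Finally, the image of $W$ in $\Omega$ has dimension at least 2, so is not killed by $u^2$. ∎

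**Proposition 5.** Every vertex-transitive subgroup $T$ of $P$ contains $N$.

*Proof.* Suppose not. Replace $T$ by a maximal subgroup of $TN$ containing it. Then $T\cap N$ is the kernel of a nonzero $T$-invariant homomorphism $\lambda:N\to\mathbb F_2$. Apply Lemma 4 to $\bar T=TN/N$. Here $W$ is the image of $T\cap H$ in $V$.

**Step 1: $\lambda$ vanishes on $\gamma_3$.** We may assume that $c\ge3$. We claim that $\{W,D\}_2$ spans $D_3=D$.

If not, there is a nonzero $\mu=(\alpha,\beta)\in D$ with $\operatorname{tr}(\mu\{a,b\}_2)=0$ for all $a\in W$ and $b\in D$. By (1) this means $\mu a=\sigma(\mu)\sigma^3(a)$. So every $(x,y)\in W$ satisfies
$$\alpha x=\beta y^2,\qquad \beta y=\alpha^2x^4 .$$
If $\alpha\beta=0$, then $W$ lies in $X$ or in $Y$, and so $W=0$ by $r$-invariance. Otherwise $x$ determines $y$, and either $x=0$ or $x^7=\beta/\alpha^3$. In all cases $|W|\le1+\gcd(7,q-1)$. This is less than $q/4$ both for $q=16$ and for $q\ge256$, contrary to Lemma 4. The claim follows.

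The subgroup $N_1=[(T\cap H)N,N]$ is normal in $H$, and the claim gives $\gamma_3=N_1\gamma_4$. Since $H/N_1$ is nilpotent, $\gamma_3=N_1$. Finally $N_1\le\ker\lambda$, because $\lambda$ is invariant under $TN$.

**Step 2: a quadratic form.** On $\gamma_2/\gamma_3=D$ we now have $\lambda(a)=\operatorname{tr}(\mu a)$ for some nonzero $\mu$ in the ring $C$ of $r$-fixed elements of $D$. Since $r$ interchanges the two factors of $D$, the ring $C$ is a field, of order $2^m$.

An element $d\in C^\times\le K$ commutes with $r$ and acts on $\gamma_2/\gamma_3$ as multiplication by $d\,\sigma(d)$. If $d\,\sigma(d)=1$, then $d^2=\sigma^2(d)=d$, so $d=1$. Hence $d\mapsto d\,\sigma(d)$ is a bijection of $C^\times$. After conjugating $T$ by a suitable $d$, we may assume that $\mu=1$.

Let $\tilde H=H/\ker\lambda$. Let $\langle z\rangle$ and $S$ be the images of $N$ and $T\cap H$ in $\tilde H$. Then $z\notin S$. An element of $\tilde H$ above $a\in V$ has square $z^{Q(a)}$, where
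$$Q(a)=\operatorname{tr}(a\,\sigma(a)).$$
Therefore $Q$ vanishes on $W$.

The quadratic form $Q$ is $r$-invariant and vanishes on $X$ and on $Y$. Its polar form is $b(a,a')=\operatorname{tr}\bigl(a'(\sigma a+\sigma^{-1}a)\bigr)$. The radical of $b$ is
$$R=\langle x_0,y_0\rangle,\qquad x_0=(1,0),\quad y_0=(0,1),$$
and $Q$ vanishes on $R$. Write $\mathbf 1=x_0+y_0=ux_0$.

The images of $X$ and $Y$ in $V/R$ are complementary maximal totally singular subspaces of odd dimension $n-1$. So they lie in different families of such subspaces. Thus $r$ interchanges the two families and fixes no maximal totally singular subspace. It follows that $W^*=W+R$ has dimension at most $n$.

All of Lemma 4 now applies. In particular $e=4$, and $L=W^*/E$ has dimension at most 4. Put
$$\nu=u^7=1+r+\dots+r^7 .$$
Then $\nu$ maps $V$ onto $C$ with kernel $uV$. Also $\nu h\in W$, since $g^8$ is translation by $\nu h$.

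**Step 3: $\mathbf 1\notin E$.** Define a form on $C$ by $\langle\nu v,\nu v'\rangle=b(v,\nu v')$. It is well defined and symmetric, with radical $C\cap R=\mathbb F_2\mathbf 1$.

It is also alternating. Indeed $C=\nu X$, and for $x\in X$ the terms $i$ and $8-i$ of $\sum_{i=0}^7 b(x,r^ix)$ cancel, while the terms $i=0,4$ vanish. Its totally isotropic subspaces have dimension at most $(m+1)/2$. Since $W^*$ is totally singular,
$$W^*\cap C\subseteq(\nu E)^\perp.\tag{4}$$

Suppose that $\mathbf 1\in E$. By (3), $x_0$ and $\nu h$ give independent $r$-fixed vectors in $L$, and $u^2L\ne0$. So $r$ has type $J_3\oplus J_1$ on $L$.

Since $V/E$ is free, the block $J_3$ is generated by an element of the form $u^5v\in W^*$. Then $\nu v$ spans $u^2L$, so $\nu v\notin E+X$ by (3). Freeness of $V/E$ also gives $x_0=\nu v'+f$ with $f\in E$. Here $u^2f=0$, so $f=u^6f'$ with $f'\in E$.

The vectors $\nu v$ and $\nu v'$ lie in $W^*\cap C$ and are independent modulo $E$. Moreover
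$$\langle\nu v,\nu v'\rangle=b(v,x_0+u^6f')=b(r^{-6}u^6v,f')=0,$$
because $u^6v$ and $f'$ lie in $W^*$. By (4), these two vectors and $\nu E$ span a totally isotropic subspace of dimension $(m+3)/2$. This is impossible.

**Step 4: $R\subseteq W$, and we may assume $\nu h=\mathbf 1$.** By Step 3, $(\nu E)^\perp=\nu E\oplus\mathbb F_2\mathbf 1$. The module $E$ is a direct summand of $V$, hence of $W^*$. So (4) shows that $r$ has a one-dimensional fixed space on $L$. Thus $L$ is uniserial.

Step 3 also gives $E\cap R=0$, so $(R+E)/E$ has dimension 2. As $W/E$ has dimension at least 3, we conclude that $R\subseteq W$.

By (3) and (4), $\nu h\in\mathbf 1+\nu E$. Multiplying $g$ by a suitable translation in $E$, we may assume that $\nu h=\mathbf 1$.

**Step 5: the contradiction.** The elements $\hat x=1+x_0s$ and $\hat y=1+y_0s$ are central in $\tilde H$ and are interchanged by $r$. By Step 4, $S$ contains $\hat xz^i$ for some $i$. Conjugating by an element of $T$ above $g$ shows that $S$ also contains $\hat yz^i$. Hence
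$$\hat x\hat y=1+\mathbf 1s+(1,0)s^2\in S.$$
Its $s^2$-coefficient has trace $\operatorname{Tr}1=0$, since $n$ is even.

Let $(1+hs+h's^2+\cdots)r\in T$ lie above $g$. Its eighth power gives the element
$$1+\mathbf 1s+\Bigl(\nu h'+\sum_{0\le i<j\le7}r^i(h)\,\sigma r^j(h)\Bigr)s^2\in S.$$
The trace is $r$-invariant, and exactly $8-l$ pairs have $j-i=l$. So this $s^2$-coefficient has trace
$$\operatorname{tr}\bigl(h\cdot\sigma r(1+t+t^2+t^3)h\bigr).\tag{5}$$

Write $(1+t+t^2+t^3)h=(\xi,\eta)$. Then $\xi$ and $\eta$ are the relative traces to $\mathbb F_{2^m}$ of the coordinates of $h$. The map $\sigma r$ raises both coordinates to the power $\theta=2^{(m+1)/2}$. The second coordinate of the equation $\nu h=\mathbf 1$ reads $\eta=\xi^\theta+1$. Therefore (5) equals
$$\operatorname{Tr}_{\mathbb F_{2^m}/\mathbb F_2}\bigl(\xi^{1+\theta}+\eta^{1+\theta}\bigr)
=\operatorname{Tr}_{\mathbb F_{2^m}/\mathbb F_2}\bigl(\xi^{1+\theta}+(\xi^{1+\theta})^\theta+\xi^\theta+\xi^{\theta^2}+1\bigr)=1,$$
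since $m$ is odd. The two displayed elements of $S$ thus differ by $z$, contradicting $z\notin S$. ∎

Suppose now that $\Sigma_{n,c}$ is a Cayley graph. A regular subgroup $T$ is a 2-group, so we may assume that $T\le P$. By Proposition 5, $T$ contains $N$, so $T/N$ is regular on $K_{q,q}$. Then $2e|W|=2q$, which gives $\dim W\le n-2$. This contradicts the second part of Lemma 4, and Theorem A is proved. ∎

## 6. Proof of Theorem B

Suppose that $\Gamma$ is a non-Cayley locally primitive normal cover of $K_{q,q}$ with fewer than $2^{13}$ vertices. Since $K_{q,q}$ is a Cayley graph,
$$1<|N|<2^{12-n},\qquad n\le10 .$$

### 6.1. The cover is edge-affine

Suppose not. By (F1), $G$ is not 2-arc-transitive. So if the group induced by $G_v$ on the neighbours of $v$ has nonabelian socle $T^\ell$, then (F4) gives $\ell\in\{2,3\}$, $n\ge6$ and $|N|<64$.

Let $\bar G^+$ be the subgroup of $\bar G=G/N$ preserving the sides $\Delta_1,\Delta_2$. Choose adjacent vertices $v_1,v_2$ of $\Gamma$ above these sides. Each $G_{v_i}$ maps isomorphically onto a vertex stabiliser in $\bar G$ and is primitive on the opposite side. So $\bar G^+$ is primitive on both sides.

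**Case 1: $\bar G^+$ is unfaithful on the sides.** Then it contains a subgroup $M_1\times M_2$, normal in $\bar G$, where $M_i$ is trivial on $\Delta_i$ and induces the socle on the other side. The $M_i$ are nonabelian, since the cover is not edge-affine. Regard $M_i\cong T^\ell$ as a subgroup of $G_{v_i}$. It is a minimal normal subgroup there, because $\bar G^+$ is the product of $M_{3-i}$ and the image of $G_{v_i}$.

We claim that $T^2$ cannot act faithfully on a group $N$ of order less than 64. This is clear for $N=A_5$. If $N$ is soluble, take a characteristic series with elementary abelian factors. The automorphisms trivial on all factors form a soluble group, and at most one factor has order at least 8. So $T^2$ would embed in $\mathrm{GL}_5(2)$, $\mathrm{GL}_3(3)$, $\mathrm{GL}_2(5)$ or $\mathrm{GL}_2(7)$. None of these has order divisible by the square of a prime $p\ge7$, and the claim follows.

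Hence $M_1$ and $M_2$ centralise $N$. They are perfect and $[M_1,M_2]\le N$, so they commute by the three subgroups lemma. By connectedness $M_1M_2$ is edge-transitive. The orbit of $v_1$ under this group is the neighbourhood of $v_2$. So $\Gamma=K_{q,q}$, a contradiction.

**Case 2: $\bar G^+$ is faithful on the sides.** Let $M$ be its socle. If $M$ is nonabelian, the conjugacy statement in (F4) shows that the stabiliser in $M$ of a point of $\Delta_1$ fixes a point of $\Delta_2$. Being normal in a vertex stabiliser, it then fixes $\Delta_2$ pointwise, which is impossible. So $M\cong C_2^n$ is regular on both sides.

The group $B=\bar G^+/M\cong G_{v_1}$ is faithful and irreducible on $M$, so $O_2(B)=1$. It is also faithful and primitive on $\Delta_2$. Its socle is therefore $T^\ell$, with $n=k\ell$, $\ell\in\{2,3\}$ and $k\le5$.

The least degree $d(T)$ of a nontrivial irreducible representation in characteristic 2 is $3,4,14,15,30$ for $T=\mathrm{PSL}_2(7)$, $A_8$, $A_{16}$, $\mathrm{PSL}_2(31)$, $A_{32}$ respectively. A faithful semisimple $T^\ell$-module has dimension at least $\ell\,d(T)$, with equality only if it is a direct sum of one minimal module for each factor. By Clifford's theorem this applies to $M$. Hence $T\cong\mathrm{GL}_3(2)$, and $M$ is such a direct sum.

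The outer automorphism of $T$ does not preserve a 3-dimensional irreducible module. So the image of $B$ in $\operatorname{Out}(T^\ell)=C_2\wr S_\ell$ meets the base group trivially. Take a 2-element $r\in(\bar G/M)\setminus B$. As $\ell\le3$, the image of $r^2$ lies in the base group, and so is trivial.

Since $\operatorname{Aut}(T^\ell)$ splits over $T^\ell$, we can multiply $r$ by an element of $T^\ell$ so that $r^2\in C_B(T^\ell)=1$. The preimage of $\langle r\rangle$ in $\bar G$ is then vertex-regular, a contradiction.

We may therefore write $\Gamma=\Sigma(H)$ and $N=H'$, with $K^+$ irreducible on $X$ and $Y$. For $n=2,3,5$, irreducible groups are transitive on nonzero vectors; see (F5). So Theorem A(1) gives $n=4$ or $6\le n\le10$.

### 6.2. $H$ is a 2-group

Otherwise take a chief factor $M=O^2(H)/N_1$ of $H\rtimes K$. It is not a 2-group.

If $X$ is unfaithful on $M$, then by irreducibility $X$ centralises $M$, and so does $Y$. Then $H/N_1$ is nilpotent and generated by involutions, which is absurd. So $X$ and $Y$ are both faithful on $M$. This excludes $M=A_5$ and $M=\mathrm{PSL}_2(7)$, whose automorphism groups contain no $C_2^4$. As $|M|<256$, we have $M=C_p^k$ with $p$ odd.

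The $k$ eigencharacters of $X$ on $M$ span the dual of $X$. Their sum is fixed by $K^+$, so is zero. Hence $k\ge n+1$, and the bound on $|N|$ forces $n=4$ and $N=M=C_3^5$.

Diagonalise the action of $V$ on $N$. Each of $X$ and $Y$ maps isomorphically onto the group of diagonal sign matrices of determinant 1. So the kernel of this action is a common complement to $X$ and $Y$ in $V$. Its preimage in $H$ is abelian and regular on each side of $\Gamma$. Then $\Gamma$ is a Cayley graph of a generalised dihedral group, a contradiction.

Thus $|N|\le2^{11-n}$. Put $Z=\gamma_2/\gamma_3\ne0$ and $Z'=\gamma_3/\gamma_4$. As modules, these are quotients of $X\otimes Y$ and $Z\otimes V$ respectively. In each remaining case we find a swap to which Lemma 1 applies, which completes the proof.

We use the following criterion. It holds because the commutators $[x,y]$ with $x,y\ne1$ freely generate the derived subgroup of the free product $X*Y$.

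> **(C)** If $N$ is abelian, then $K$ is the stabiliser in $\mathrm{GL}_n(2)\wr C_2$ of the group $\mathcal F$ of functions $(x,y)\mapsto\chi([x,y])$, where $\chi\in\operatorname{Hom}(N,\mathbb Q/\mathbb Z)$.

We identify $\mathbb F_2$ with $\frac12\mathbb Z/\mathbb Z$. If $Z'=0$, then $N=Z$ and $\mathcal F$ is a space of bilinear forms.

### 6.3. The case $n\ge6$

Suppose first that $Z'\ne0$. By irreducibility, commutation embeds each of $X$ and $Y$ in $\operatorname{Hom}(Z,Z')$. Since $\dim Z+\dim Z'\le11-n$, this forces $n=6$ and $\{\dim Z,\dim Z'\}=\{2,3\}$. If $r$ is a swap of 2-power order, then $r^4$ is trivial on $Z$ and $Z'$, hence on $X$ and $Y$. Lemma 1 applies.

Now let $Z'=0$, and let $\beta:X\times Y\to Z$ be the commutator map. By irreducibility its left and right radicals are zero. We use its adjoint algebra, a standard tool for groups of class 2 (see for example [9]):
$$\mathcal E=\{(a,a')\in\operatorname{End}X\times(\operatorname{End}Y)^{\rm op}:\ \beta(ax,y)=\beta(x,a'y)\}.$$
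This is the endomorphism algebra of $\beta$, viewed as a quiver representation with $\dim Z$ arrows $X\to Y^*$. Its units, acting as $(a,a'^{-1})$, form the kernel of $K^+$ on $Z$. Elements of $K^+$ induce automorphisms of $\mathcal E$, and swaps induce anti-automorphisms.

The algebra $\mathcal E$ is faithful on $X$, and $K^+$ is irreducible on $X$. So $\mathcal E$ is semisimple and $K^+$ permutes its simple factors transitively. Thus $\mathcal E=M_d(\mathcal E_0)$, where $\mathcal E_0$ is a product of isomorphic fields. Correspondingly, $\beta$ is the orthogonal sum of $d$ copies of a map $\beta_0:X_0\times Y_0\to Z$ with adjoint algebra $\mathcal E_0$. The spaces $X_0,Y_0$ are free $\mathcal E_0$-modules of the same rank $j$, and
$$n=dj\dim\mathcal E_0 .$$

Let $K_0\le\mathrm{GL}(X_0)\wr C_2$ be the stabiliser of the space of forms of $\beta_0$. By (C), it embeds diagonally in $K$. An element of $K$ is an isomorphism from $\beta$, or its transpose, to a twist of $\beta$ by an element of $\mathrm{GL}(Z)$. By the Krull–Schmidt theorem there is a corresponding isomorphism for $\beta_0$. Hence $K=\mathcal E^\times K_0$. The kernel of $K_0^+$ on $Z$ is $\mathcal E_0^\times$, which has odd order.

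**Claim.** A 2-element of $K_0^+$ that acts trivially on $\mathcal E_0$ and on every $K$-composition factor of $Z$ is trivial.

Indeed, the elements of $K_0^+$ with these trivial actions form a central extension of $\mathcal E_0^\times$ by a 2-group. So the 2-elements among them form a normal subgroup of $K_0^+$. This subgroup centralises $M_d(\mathcal E_0)$, so it is normal in $K^+$. A normal 2-subgroup of $K^+$ is trivial by irreducibility. This proves the claim.

Suppose that $Z$ is irreducible of dimension 3 or 5. By (F5), the group induced by $K$ on $Z$ has no subgroup of index 2. So some swap in $K_0$ is trivial on $Z$, and an odd power of it is an involution. We may therefore assume that $Z$ is reducible if its dimension is 3 or 5.

Let $r\in K_0$ be a swap of 2-power order. Note that $\operatorname{Aut}\mathcal E_0$ embeds in the symmetric group of degree $\dim\mathcal E_0$.

**Suppose that $n\ne8$.** If $\dim Z\le4$, then $r^4$ is trivial on $Z$, so $r^4=1$. Otherwise $n=6$ and $\dim Z=5$. Then the composition factors of $Z$ have dimension at most 4, and $\dim\mathcal E_0\le6$. The claim gives $r^4=1$. Lemma 1 applies in both cases.

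**Suppose that $n=8$.** Then $\dim Z\le3$, and the composition factors of $Z$ have dimension at most 2. If $\dim\mathcal E_0\le2$, the claim gives $r^2=1$.

Otherwise $j\le2$. Decompose $\beta_0$ orthogonally according to the field factors $F$ of $\mathcal E_0$. On the summand $X_F\times Y_F$, the coordinates of $\beta_0$ are the traces of at most three $F$-bilinear forms. It suffices to find bases in which all these forms are symmetric, for then $K_0$ contains an involutory swap. This is trivial for $j=1$.

If $j=2$, then $d=1$. The forms annihilate a nonzero subspace of $X_F\otimes_FY_F$; let $I_F$ be their full annihilator. If $I_F$ contains a tensor of rank 2, write it as $x_1\otimes y_2+x_2\otimes y_1$ to obtain the required bases. If not, then $I_F$ is spanned by a single tensor $x\otimes y$, because the radicals are zero. As $K^+$ permutes the spaces $I_F$ transitively, this then holds for every $F$. The resulting lines $Fx$ span a proper nonzero $K^+$-invariant subspace of $X$, a contradiction.

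### 6.4. The case $n=4$ with $5\mid|K|$

Here $|N|\le2^7$, and we seek an involutory swap. Let $A$ be a Sylow 5-subgroup of $K$. Identify $X$ and $Y$ with $\mathbb F_{16}$ so that $A$ acts by scalars. Nontrivial irreducible $\mathbb F_2A$-modules have dimension 4, so $N$ has at most one nontrivial $A$-composition factor.

Suppose that $|A|=25$. Then $X\otimes Y$ is the sum of four non-isomorphic nontrivial irreducible modules, given by the maps $xy^{2^i}$. So $Z$ is one of these. Also $Z\otimes V$ has no nonzero fixed vector, so $Z'=0$. After a change of coordinate on $Y$ the commutator map is $xy$, which is symmetric. By (C) there is an involutory swap.

Now let $|A|=5$. We may assume that $A$ acts by the same scalars on $X$ and $Y$. By the Frattini argument, some swap $r$ of 2-power order normalises $A$. The normaliser of $A$ in $\mathrm{GL}_4(2)\wr C_2$ is $C_{15}^2\rtimes(C_4\times C_2)$, where $C_4$ is generated by the Frobenius map and $C_2$ by $(x,y)\mapsto(y,x)$. If $r$ is not an involution, then after rescaling coordinates and possibly inverting $r$ we have
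$$r(x,y)=(y^2,x^2).$$
We show that the involution $\iota(x,y)=(y^4,x^4)$ lies in $K$.

The $A$-invariant bilinear forms constitute the space $\mathcal B=\{\operatorname{Tr}(\delta xy^4):\delta\in\mathbb F_{16}\}$. Each is fixed by $\iota$. The only nonzero one fixed by $r$ is $B_0=\operatorname{Tr}(xy^4)$.

**Suppose that $A$ centralises $Z$.** The commutator map into $Z$ then factors through $xy^4$. So for fixed $x\ne0$, or fixed $y\ne0$, it takes every value in $Z$. Since $[[x,y],x]=[[x,y],y]=[x,y]^{-2}$, the equivariant squaring homomorphism $Z\to Z'$ is onto. But $Z\otimes V$ has no nonzero fixed vector. Hence $Z'=0$ and $\mathcal F\subseteq\mathcal B$, so $\iota\in K$.

**Suppose that $[Z,A]\ne0$.** Identify $[Z,A]$ with $\mathbb F_{16}$ so that $\zeta\in A$ acts as $\zeta^2$. By $A$-equivariance, the corresponding component of the commutator map has the form
$$f(x,y)=\alpha xy+\beta x^4y^8+\beta' x^8y^4\ne0 .$$
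The element $r$ acts semilinearly on $[Z,A]$. After scaling $f$ we have $f(y^2,x^2)=f(x,y)^2$. Thus $\alpha\in\mathbb F_2$, $\beta\in\mathbb F_4$ and $\beta'=\beta^2$.

For $\omega^3=1$, the substitution $(x,y)\mapsto(\omega x,\omega^2y)$ commutes with $r$, fixes $\alpha$ and multiplies $\beta$ by $\omega^2$. We may therefore choose our coordinates so that $\beta=\beta'\in\mathbb F_2$. Then $f\circ\iota=f^4$.

Now $A$ centralises $\gamma_3$. The group $\gamma_4/\gamma_5$ is a quotient of $Z'\otimes V$, which has no nonzero fixed vector. So $\gamma_4=1$, and $N$ is abelian. We have
$$\mathcal F=\{\operatorname{Tr}(\delta f):\delta\in\mathbb F_{16}\}\oplus C_{\mathcal F}(A),$$
and $\iota$ preserves the first summand. Let $\Phi(x,y)=\chi([x,y])$ lie in the second. By (C), it remains to show that $\Phi\circ\iota\in\mathcal F$.

The $A$-invariance of $\chi$ gives
$$\Phi(x+x',y)-\Phi(x,y)-\Phi(x',y)=\chi([[x,y],x'])=\operatorname{Tr}\bigl(\kappa x'^8f(x,y)\bigr)$$
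for some $\kappa\in\mathbb F_{16}$. The right side equals
$$\operatorname{Tr}\bigl(y(\kappa\alpha\,xx'^8+\kappa^2\beta\,x^8x'+\kappa^4\beta\,x^2x'^2)\bigr).$$
It is symmetric in $x$ and $x'$, so $\kappa\alpha=\kappa^2\beta$. Hence either $\kappa=0$ or $\kappa=\alpha=\beta=1$. Putting $x'=x$ gives $2\Phi=\kappa B_0$.

Likewise, the defect of additivity in the second variable is $\operatorname{Tr}(\kappa'y'^8f(x,y))$, with $\kappa'\in\mathbb F_2$ and $2\Phi=\kappa'B_0$. So $\kappa'=\kappa$.

If $\kappa=0$, then $\Phi\in\mathcal B$ is fixed by $\iota$. If $\kappa=1$, then $\Phi$, $\Phi\circ r$ and $\Phi\circ\iota$ have the same defects in both variables, so their differences lie in $\mathcal B$. As $\iota$ commutes with $r$ and fixes $\Phi\circ r-\Phi$, the form $\Phi\circ\iota-\Phi$ is fixed by $r$. It is therefore $0$ or $B_0=2\Phi$. In either case $\Phi\circ\iota\in\mathcal F$, as required.

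### 6.5. The case $n=4$ with $5\nmid|K|$

By (F5) there are $\mathbb F_4$-coordinates $x_1,x_2$ on $X$ and $y_1,y_2$ on $Y$ such that $K\le\Gamma\mathrm L_1(4)\wr D_8$, where $D_8$ has order 8. Write $K=AP$, with $A=K\cap C_3^4$ and $P$ a Sylow 2-subgroup.

The group $A$ acts on the four coordinates by characters $e_1,e_2,f_1,f_2$, written additively over $\mathbb F_3$. Both $\{e_1,e_2\}$ and $\{f_1,f_2\}$ are independent sets. After rescaling coordinates, $P$ acts by signed permutations of the coordinates, where a sign change means conjugation in $\mathbb F_4$. By irreducibility, $P$ is transitive on the four coordinates.

Nontrivial irreducible $\mathbb F_2A$-modules have dimension 2 and correspond to pairs $\pm\chi$ of nonzero characters. Call these pairs *weights*. Together $Z$ and $Z'$ have at most three weights, counted with multiplicity, and the weights of each are permuted by $P$. In each of the three cases below we find an involutory swap.

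**Case $|A|=9$.** The sets $\{\pm e_1,\pm e_2\}$ and $\{\pm f_1,\pm f_2\}$ are $K^+$-orbits of weights, so are equal or disjoint. If they are disjoint, then $P$ is transitive on all four possible weights, and $X\otimes Y$ has no nonzero fixed vector. So $Z$ has at least four weights, which is impossible.

We may therefore take $f_i=e_i$. Then $P\le D_8\times\langle\tau\rangle$, where $\tau$ interchanges $x_i$ and $y_i$, and $D_8$ acts by the same signed permutations on $X$ and $Y$. Only two elements of the coset $D_8\tau$ are not involutions, and both square to $-1$. If $P$ had no involutory swap, then $P\cap K^+$ would be $\{\pm1\}$, contradicting irreducibility.

**Case $|A|=81$.** The weights of $X\otimes Y$ are $\pm(e_i\pm f_j)$, each with multiplicity one. By transitivity, every coordinate is involved in the same number of weights of $Z$. So $Z$ has exactly two weights, and they involve disjoint pairs of coordinates.

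Every character in $Z\otimes V$ is nonzero and involves at most three coordinates. So no weight of $Z'$ is fixed by $P$, and hence $Z'=0$. After renaming and conjugating coordinates, the commutator map is $(x_1y_1,x_2y_2)$. This is symmetric, so (C) applies.

**Case $|A|=27$.** The unique relation among the four characters involves all of them, by transitivity. We may take it to be $e_1+e_2+f_1+f_2=0$. Then $P\le D_8\times\{\pm1\}$, where now $D_8$ permutes the coordinates. A swap $r\in P$ that is not an involution is a 4-cycle up to sign.

The weights $\pm e_i,\pm f_j$ form an $r$-orbit of length 4, and so do the weights $\pm(e_i-f_j)$. None of these can occur in $Z$ or $Z'$. The remaining weights of $X\otimes Y$ are
$$\pm(e_1+f_1)=\mp(e_2+f_2),\qquad \pm(e_1+f_2)=\mp(e_2+f_1).$$
They are interchanged by $r$, so each occurs exactly once in $Z$. Adding a coordinate character to one of these gives only the excluded weights. Hence $Z'=0$.

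Each of the two components of the commutator map is a combination of two monomials, and $r^2$ interchanges the subscripts 1 and 2. So after scaling the components, the commutator map is
$$\bigl(x_1y_1+\alpha\,\overline{x_2y_2},\ \ x_1y_2+\beta\,\overline{x_2y_1}\bigr),\qquad\alpha,\beta\in\mathbb F_4^\times .$$
Interchanging $x_i$ with $y_i$ fixes the first component and replaces the second component $w$ by $\beta\bar w$. By (C), this interchange is an involutory swap in $K$.

In every case $\Gamma$ is a Cayley graph, contrary to assumption. Sharpness follows from Theorem A(2) with $n=4$ and $c=2$. This proves Theorem B. ∎
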